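\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\layout}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}

\title{Rectangular Layouts in Higher Dimensions:\\ Volumes and Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study partitions of a $d$-dimensional box into smaller boxes, any two of which either are disjoint or share part of a facet. Every such layout can be given any prescribed volumes, in exactly one way, by translating its walls. Its adjacencies survive all choices of volumes if and only if, at each wall, every box on one side touches every box on the other. A layout with a given dual graph can be found in polynomial time when all adjacencies have prescribed orientations. When the orientations are left open, the problem is NP-complete for every $d\ge3$.
\end{abstract}

\section{Introduction}

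Divide a $d$-dimensional box into smaller boxes so that any two of them that meet do so in a set of dimension $d-1$. We call the result a \emph{layout}. For $d=2$ these are the rectangular layouts that serve as floorplans of buildings and circuits and as rectangular cartograms. For $d=3$ they describe buildings whose rooms may span several storeys, stacked circuits, and cartograms that display data as volumes. The \emph{dual graph} of a layout records which boxes touch.

The designer of a layout usually prescribes adjacencies and sizes, and in the plane there is a good theory for each. Kozminski and Kinnen~\cite{KK} characterized the dual graphs. The layouts of one graph correspond to labelings of its edges~\cite{KH} and form a distributive lattice~\cite{Fusy}. Eppstein and Mumford~\cite{EM} used this lattice to find, in polynomial time, layouts obeying arbitrary restrictions on the orientations of individual adjacencies. As for sizes, any areas can be attained in a unique way by translating the segments of a layout~\cite{WKC,EMSV}. Eppstein, Mumford, Speckmann and Verbeek~\cite{EMSV} showed that this never disturbs the adjacencies precisely when each maximal segment is a side of a rectangle. Felsner~\cite{Fel} extended existence from areas to other measures, and thereby proved a conjecture of Ackerman, Barequet and Pinter~\cite{ABP} on drawing layouts through given points.

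In this paper we ask which of these results depend on the plane. We show that the theory of sizes holds in every dimension: arbitrary volumes can be attained, uniquely and efficiently; the layouts whose adjacencies never change have a simple local description; and the statements about measures and point sets remain true. The theory of adjacencies survives only in part. A layout can still be recovered from a complete list of orientations, but in three or more dimensions it is NP-complete to decide whether a graph has a layout at all. Unless $\mathrm{NP}=\mathrm{coNP}$, there is therefore no analogue of the Kozminski--Kinnen theorem in which every failure has an efficiently checkable obstruction.

Higher-dimensional layouts have been enumerated and related to permutations by Bonichon, Muller and Tanasa~\cite{BMT}. Felsner, Knauer and Ueckerdt~\cite{FKU} studied the three-dimensional case through the contacts between walls, rather than between boxes. The closest earlier hardness result is that of Wang, Young and Cheng~\cite{WYC}, for contact graphs of cuboids that need not fill a box. The requirement that no space be left empty is the one on which the planar lattice theory rests, and our result shows that it no longer makes the problem tractable in three dimensions.

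Our positive results start from the observation that, near any point, a layout looks like a decision tree in which no coordinate is tested twice. It follows that a layout with $n$ boxes has $n-1$ inner walls, and that these may be moved freely as long as no box collapses. We then use a logarithmic potential, familiar from the planar work of Felsner~\cite{Fel} and of Abrams and Kenyon~\cite{AK}, together with a dimension count as in~\cite{EMSV}. The hardness proof stacks planar layouts inside a common ring of pillars. Each storey is easy to lay out by itself, but all storeys must agree on the order of the walls between the pillars.

\section{Preliminaries}

A \emph{box} is a product of $d$ closed intervals of positive length, where $d\ge2$. A \emph{box partition} is a finite set of boxes with disjoint interiors whose union is a box; after scaling the axes we take this union to be $C=[0,1]^d$. Two boxes are \emph{adjacent} if their intersection has dimension $d-1$. A \emph{layout} is a box partition in which every two intersecting boxes are adjacent. We write $n$ for the number of boxes and assume $n\ge2$.

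The \emph{extended dual graph} of a partition has a vertex for each box and an edge for each adjacent pair. It also has a named \emph{external vertex} for each of the $2d$ facets of $C$, joined to the boxes that have a facet there. The \emph{orientation} of an edge consists of the axis perpendicular to the contact and of the order of its two ends along that axis. Two layouts are \emph{equivalent} if they have the same extended dual graph with the same orientations.

\subsection{The neighborhood of a point}

A \emph{term} is a conjunction of literals on distinct Boolean variables. Two terms \emph{conflict} in a variable if they contain opposite literals of it. The next lemma is known in the theory of Boolean formulas~\cite{Kul,SST}; we include a short proof.

\begin{lemma}\label{lem:split}
Suppose that, in a set of at least two terms, every two terms conflict in exactly one variable, and every truth assignment satisfies some term. Then some variable occurs in all the terms.
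\end{lemma}

\begin{proof}
Each assignment satisfies exactly one term. If that term contains a literal of $x$, then changing the value of $x$ leads to a term containing the opposite literal.

Let $x$ occur in as many terms as possible, and suppose that a term $T$ avoids $x$. Take terms $A$ containing $x$ and $B$ containing $\bar x$, and let $y$ and $z$ be the variables in which they conflict with $T$. If $y=z$ for all choices of $A$ and $B$, then this variable occurs in more terms than $x$ does. So we may assume $y\ne z$. Then $A$ avoids $z$, since a literal of $z$ would give it a second conflict with $T$ or with $B$. Likewise $B$ avoids $y$.

Choose an assignment $\alpha$ that satisfies $T$ and all literals of $A$ and $B$ on variables other than $x,y,z$. If we change $y$ in $\alpha$ and make $x$ true, we satisfy $A$. Making $x$ false instead, we satisfy a term $B'$ containing $\bar x$, which can conflict with $T$ only in $y$. Symmetrically, if we change $z$ in $\alpha$ and make $x$ true, we satisfy a term $A'$ that contains $x$ and conflicts with $T$ in $z$. By the previous paragraph, applied to $A'$ and $B'$, the term $A'$ avoids $y$. Changing both $y$ and $z$ and making $x$ true now satisfies the two distinct terms $A$ and $A'$, a contradiction.
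\qed
\end{proof}

Call an axis $i$ \emph{free} at a point $p\in C$ if $0<p_i<1$. A \emph{cut tree} at $p$ is a binary tree of regions whose root is a small neighborhood of $p$ in $C$. Each inner node is labeled by a free axis $i$, and its region is cut by the hyperplane $x_i=p_i$ into the regions of its two children.

\begin{lemma}\label{lem:tree}
Near any point $p$, the boxes of a layout are the leaves of a cut tree in which no axis labels two nodes.
\end{lemma}

\begin{proof}
Introduce a variable for each free axis $i$, recording the sign of $x_i-p_i$. Near $p$, each box containing $p$ is described by a term, and every assignment satisfies one of these terms. Any two of the boxes are adjacent, so their terms conflict in exactly one variable. If there are at least two, Lemma~\ref{lem:split} provides a first cut. After deleting its variable we may apply the lemma again on each side, and continuing in this way gives a cut tree. No label repeats along a path from the root. If a label $i$ appeared in both subtrees of a node labeled $j$, two leaves would conflict in both $i$ and $j$.
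\qed
\end{proof}

\subsection{Walls}

An \emph{$i$-wall} of a layout is a connected component of the union of all facets of boxes that are perpendicular to axis $i$. The facets of $C$ are the \emph{outer} walls, and the other walls are \emph{inner}. For a box $v$, we denote by $v_i^-$ and $v_i^+$ the $i$-walls containing its lower and upper facets.

The assignment of facets to walls can be read from the oriented extended dual graph. Edges to external vertices identify the facets in outer walls, and an edge directed from $u$ to $v$ along axis $i$ gives $u_i^+=v_i^-$. These identifications generate all others. For if two facets in an inner wall share a point, then their boxes are either adjacent across that wall, or both adjacent across it to a third box containing the point.

The first part of the next lemma places layouts among the $d$-floorplans of~\cite{BMT}, up to a perturbation of coplanar walls. For those, the number of walls can also be obtained from the block deletion operation of that paper.

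\begin{lemma}\label{lem:walls}
In any layout the following statements hold.
\begin{enumerate}
\item Each inner wall is a $(d-1)$-dimensional box, and distinct inner walls have disjoint relative interiors.
\item A corner of a box that is not a corner of $C$ is a corner of exactly two boxes. They have the same $d$ walls at that corner, and lie on opposite sides of exactly one of them.
\item There are exactly $n-1$ inner walls.
\end{enumerate}
\end{lemma}

\begin{proof}
Near each of its points, an inner $i$-wall coincides with the unique cut labeled $i$ in the tree of Lemma~\ref{lem:tree}. It is therefore closed, connected and locally convex, and so it is convex by the Tietze--Nakajima theorem~\cite{Val}. A convex finite union of axis-parallel $(d-1)$-dimensional boxes in a hyperplane is itself such a box. A point lies in its relative interior only if its cut is at the root, and only one cut is at the root. This proves the first statement.

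Let $p$ be a point with $f\ge1$ free axes, so that its tree has at most $f$ inner nodes. A box has a corner at $p$ exactly when its leaf has depth $f$. An inner wall has a corner at $p$ exactly when its cut is made at depth $f-1$. If either occurs, all inner nodes lie on one path. There is then exactly one cut at depth $f-1$, and its two children are the only leaves at depth $f$. This proves the second statement.

It also shows that, away from the corners of $C$, there are twice as many corners of boxes as corners of inner walls. If there are $m$ inner walls, then $2^dn-2^d=2\cdot2^{d-1}m$, so $m=n-1$.
\qed
\end{proof}

\section{Layouts with prescribed orientations}

In this section we describe what happens to a layout $\layout$ when its walls are translated. We first ask only that the boxes continue to partition $C$, and then that they keep their adjacencies.

\subsection{Translating walls}

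Give each inner wall $\Gamma$ a new coordinate $x(\Gamma)$, leaving the outer walls at $0$ and $1$. Let $P\subset\mathbb{R}^{n-1}$ be the set of vectors $x$ such that $x(v_i^-)<x(v_i^+)$ for all $v$ and $i$. For $x\in P$ put
\[
v(x)=\prod_{i=1}^d\,[x(v_i^-),x(v_i^+)].
\]
We call this family of boxes a \emph{realization} of $\layout$. Every inner wall has boxes on both sides, so it is joined to both parallel outer walls by chains of boxes. Hence its coordinate lies in $(0,1)$ and is determined by the side lengths of the boxes. In particular $P$ is a nonempty, bounded, open convex polytope.

\begin{lemma}\label{lem:realize}
Every realization is a box partition of $C$. If parallel walls have distinct coordinates, it is a layout.
\end{lemma}

\begin{proof}
Let $H_q$ be the indicator function of the orthant $\{y: y_i\ge q_i \text{ for all } i\}$. Outside a set of measure zero, the indicator function of a box is $\sum_q\pm H_q$. Here $q$ runs over its corners, and the sign is given by the parity of the number of upper facets through $q$. Add these expressions over all boxes $v(x)$. Two corners paired by Lemma~\ref{lem:walls} are defined by the same walls, so they still coincide, and their signs are opposite. Only the corners of $C$ remain, and the sum is the indicator function of $C$.

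Now suppose that parallel walls have distinct coordinates, and that $u(x)$ and $v(x)$ intersect without being adjacent. Then they abut along two axes. So $u$ and $v$ have facets on opposite sides of a wall $\Gamma$, and also on opposite sides of a perpendicular wall $\Gamma'$. In $\layout$, each of these walls is a box extending to both sides of the other's hyperplane, and along all remaining axes both include the intervals of $u$. Their relative interiors meet, contrary to Lemma~\ref{lem:walls}.
\qed
\end{proof}

\subsection{Preserving adjacencies}

For each axis $j$ define a directed graph $D_j$ on the $j$-walls. It has an arc from $u_j^-$ to $v_j^+$ for each ordered pair $(u,v)$ such that either $u=v$, or $u$ and $v$ are adjacent along an axis other than $j$. We say that $x$ \emph{respects} $D_j$ if it increases strictly along every arc. Inequalities of this kind are used for planar layouts by Chaplick et al.~\cite{Cha}. They clearly preserve the existing adjacencies; what needs proof is that they also prevent new contacts.

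\begin{lemma}\label{lem:respect}
If $x$ respects all the graphs $D_j$, then its realization is a layout equivalent to $\layout$.
\end{lemma}

\begin{proof}
Equivalent layouts have the same walls and the same graphs $D_j$. We may therefore change the coordinates one axis at a time, and assume that only $j$-walls move. The result is a box partition by Lemma~\ref{lem:realize}. Adjacent boxes stay adjacent with the same orientation, and contacts with the facets of $C$ are unchanged. It remains to show that disjoint boxes $u$ and $v$ stay disjoint.

This is clear unless some line parallel to axis $j$ meets both boxes, say $u$ before $v$. In $\layout$, consider two consecutive points $p,p'$ at which this line meets $j$-walls, and call these walls $\Gamma,\Gamma'$. Some box containing $p$ has its lower facet in $\Gamma$, and some box containing $p'$ has its upper facet in $\Gamma'$. As no $j$-wall intervenes, both boxes contain the segment $pp'$. They are thus equal or adjacent along an axis other than $j$, and $D_j$ has an arc from $\Gamma$ to $\Gamma'$. These arcs form a nonempty path from $u_j^+$ to $v_j^-$, so $x(u_j^+)<x(v_j^-)$.
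\qed
\end{proof}

Given an extended graph with an orientation for every edge, we may now proceed as follows.
\begin{enumerate}
\item Group the $2dn$ facets into walls by the identifications that the edges prescribe.
\item Form each graph $D_j$ and sort it topologically, rejecting the input if it has a cycle.
\item Space the $j$-walls evenly from $0$ to $1$ in the sorted order.
\item Check, by comparing all pairs of boxes and adding their volumes, that the result is a layout with the given graph and orientations.
\end{enumerate}
If a suitable layout exists, the two outer $j$-walls are the only source and the only sink of $D_j$, and by Lemma~\ref{lem:respect} the last check succeeds. We have proved:

\begin{theorem}\label{thm:oriented}
Given an extended graph and orientations for all its edges, a $d$-dimensional layout with this graph and these orientations can be constructed, or shown not to exist, in time polynomial in $n$ and $d$.
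\end{theorem}

\section{Layouts with prescribed volumes}

A \emph{volume assignment} gives each box $v$ a number $w_v>0$, with $\sum_v w_v=1$. The volume assignments form an open simplex $\Delta$ of dimension $n-1$, which by Lemma~\ref{lem:walls} is also the dimension of $P$. We show that the volumes are in fact a system of coordinates for $P$.

\subsection{Existence and uniqueness}

\begin{theorem}\label{thm:volume}
For every layout $\layout$, in any dimension, and every volume assignment $w$, exactly one realization of $\layout$ has volumes $w$. For rational $w$, a realization whose volumes have total error at most $\varepsilon$ can be found in time polynomial in the input size and $\log(1/\varepsilon)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:realize}, the formula $V(x)=(\vol v(x))_v$ defines a continuous map from $P$ to $\Delta$. For $w\in\Delta$ let
\[
\Psi_w(x)=\sum_v w_v\log\vol v(x)=\sum_v\sum_{i=1}^d w_v\log\bigl(x(v_i^+)-x(v_i^-)\bigr).
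\]
This function is strictly concave on $P$, because the side lengths are affine functions of $x$ that together determine $x$. If $V(x)=w$, then
\[
\nabla\Psi_w(x)=\sum_v\frac{w_v}{\vol v(x)}\nabla\vol v(x)=\nabla\sum_v\vol v(x)=0,
\]
so $x$ is the unique maximizer of $\Psi_w$. Thus $V$ is injective.

Since $P$ and $\Delta$ have the same dimension, invariance of domain shows that $V$ is a homeomorphism onto an open subset of $\Delta$. This subset is also closed in $\Delta$. Indeed, suppose $V(x^k)\to w\in\Delta$, and pass to a subsequence converging to a point $x$ of the closure of $P$. All boxes have positive volume at $x$, so $x\in P$ and $V(x)=w$. As $\Delta$ is connected, $V(P)=\Delta$.

For the algorithm, let $\mu=\min_v w_v$. All side lengths at the solution $x^*$ are at least $\mu$. The polytope on which all side lengths are at least $\mu/2$ therefore contains a ball of radius $\mu/4$ about $x^*$, and on it the gradient of $\Psi_w$ has norm $O(d/\mu)$. The ellipsoid method~\cite{GLS} finds, within the stated time, a point $x\in P$ with $\Psi_w(x^*)-\Psi_w(x)\le\varepsilon^2/2$. This difference is the relative entropy of $w$ with respect to $V(x)$, so Pinsker's inequality gives $\|w-V(x)\|_1\le\varepsilon$.
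\qed
\end{proof}

\subsection{Volume-universal layouts}

The realization given by Theorem~\ref{thm:volume} may have different adjacencies from $\layout$. Following the planar terminology~\cite{EMSV}, we call $\layout$ \emph{volume-universal} if every volume assignment is attained by a layout equivalent to $\layout$. We call an inner wall \emph{complete} if every box with a facet on one side of it is adjacent to every box with a facet on the other side.

\begin{theorem}\label{thm:universal}
For a layout $\layout$ in any dimension, the following are equivalent:
\begin{enumerate}
\item $\layout$ is volume-universal.
\item Every realization of $\layout$ is a layout equivalent to $\layout$.
\item Every inner wall of $\layout$ is complete.
\end{enumerate}
\end{theorem}

\begin{proof}
A layout equivalent to $\layout$ has the same walls, so it is a realization of $\layout$. The first two conditions are therefore equivalent by Theorem~\ref{thm:volume}.

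Assume the second condition, and let $u$ and $v$ have facets on opposite sides of an $i$-wall. Take a realization in which both have volume greater than $1/4$. Suppose their intervals along some other axis $j$ had disjoint interiors. Then for some $s,t\in[0,1]$ their volumes would be at most $st$ and $(1-s)(1-t)$, whose product is at most $1/16$. This is impossible, so $u$ and $v$ are adjacent in the realization, and hence in $\layout$.

Finally, assume the third condition. By Lemma~\ref{lem:respect} it suffices to show that every $x\in P$ respects every $D_j$. Let $u$ and $v$ be adjacent across an $i$-wall $\Gamma$, and let $j\ne i$.

We claim that $u$ or $v$ spans the whole extent of $\Gamma$ along axis $j$. The facets on each side of $\Gamma$ partition $\Gamma$. If $u$ does not span it, there is a $j$-coordinate $s$ at which one facet on the side of $u$ ends and another begins. If $v$ does not span it, there is such a coordinate $t$ on the other side. By symmetry let $s\le t$. The box ending at $s$ is then not adjacent to the box beginning at $t$, so $\Gamma$ is not complete. This proves the claim.

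Suppose then that $u$ spans $\Gamma$ along axis $j$. Through a generic point of $u\cap v$, draw the segment across $\Gamma$ parallel to that axis. On the side of $v$ it passes a sequence of boxes that includes $v$. Consecutive boxes in this sequence share a $j$-wall, the first begins at $u_j^-$, and the last ends at $u_j^+$. Every $x\in P$ consequently satisfies
\[
x(u_j^-)\le x(v_j^-)<x(v_j^+)\le x(u_j^+),
\]
and so respects both arcs arising from $u$ and $v$.
\qed
\end{proof}

For $d=2$ a wall is complete exactly when it is a side of a rectangle, and we recover the theorem of~\cite{EMSV}. For $d=3$ the claim in the proof leaves just one further possibility.

\begin{corollary}
A three-dimensional layout is volume-universal if and only if each inner wall either is a facet of a single box, or is divided into parallel strips by the boxes on one side and into perpendicular strips by the boxes on the other.
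\end{corollary}

\subsection{Measures and point sets}

Existence does not depend on measuring boxes by their volume. The next two statements were proved for $d=2$ by Felsner~\cite{Fel}, whose idea of concentrating a measure near the given points we follow in the second.

\begin{theorem}\label{thm:measure}
Let $\nu$ be a probability measure on $C$ with a continuous density. For every layout $\layout$ and every $w\in\Delta$, some realization of $\layout$ has $\nu(v(x))=w_v$ for all $v$.
\end{theorem}

\begin{proof}
For $0\le t\le1$ and $x$ in the closure of $P$, let $V_t(x)$ have coordinates $(1-t)\vol v(x)+t\,\nu(v(x))$. This is a homotopy of maps into the $(n-1)$-dimensional affine hull of $\Delta$. On the boundary of $P$ some box is flat, so there $V_t(x)\ne w$. The Brouwer degree of $V_t$ on $P$ at $w$ is thus independent of $t$. It is $\pm1$ for the homeomorphism $V_0$, so $V_1$ takes the value $w$ in $P$.
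\qed
\end{proof}

\begin{corollary}
Let $\layout$ be a layout with $n$ boxes, and let $S$ be a set of $n-1$ points interior to $C$, no two of which agree in any coordinate. Then some realization of $\layout$ is a layout in which each inner wall contains exactly one point of $S$, and each point lies on exactly one wall.
\end{corollary}

\begin{proof}
Spread mass $1/(n-1)$ continuously over a small ball around each point of $S$, and use Theorem~\ref{thm:measure} to give every box mass $1/n$. Let the radius tend to zero, and take a limit $x$ of the resulting vectors in the closure of $P$. At $x$, regard each wall as the union of the facets assigned to it.

Every point of $S$ lies on an inner wall. Otherwise its ball would eventually lie in a single box, whose mass would exceed $1/n$. Each wall lies in a hyperplane that contains at most one point of $S$. There are $n-1$ inner walls, so incidence is a bijection between them and $S$. Parallel walls then have distinct coordinates. Hence $x\in P$, and its realization is a layout by Lemma~\ref{lem:realize}.
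\qed
\end{proof}

\section{Layouts with unconstrained orientations}

We now turn to the problem in which the extended dual graph is given but its orientations are not. We reduce from monotone 3-satisfiability~\cite{GJ}, in which each clause consists either only of positive literals or only of negative literals. Number the variables $3,\dots,N-2$. We call the external vertices \emph{left} and \emph{right} along the first axis, \emph{front} and \emph{back} along the second, and \emph{bottom} and \emph{top} along the third.

\subsection{Pillars, slabs and floors}

The graph has three kinds of internal vertices. The \emph{pillars} form a cycle
\[
A_0,\dots,A_N,\;R_0,R_1,\;B_N,\dots,B_0,\;L_2,L_1,L_0,
\]
and all of them are joined to bottom and top. The $A_i$ are joined to front and the $B_i$ to back. The pillars $A_0,L_0,L_1,L_2,B_0$ are joined to left, and $A_N,R_0,R_1,B_N$ to right. We call $A_0,A_N,B_0,B_N$ the \emph{corner} pillars.

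The \emph{slabs} $S_0,\dots,S_M$ are joined to all the pillars, where $M$ is the number of clauses plus two. In addition $S_0$ is joined to bottom and $S_M$ to top.

For each $m=1,\dots,M$ there is a \emph{floor}, all of whose vertices are joined to $S_{m-1}$ and $S_m$. A floor is specified by an integer $k\ge0$, two sequences $s_1<\dots<s_k$ and $t_1<\dots<t_k$ in $\{2,\dots,N-2\}$, and numbers $\lambda\in\{0,1,2\}$ and $\rho\in\{0,1\}$. Put $s_0=t_0=0$ and $s_{k+1}=t_{k+1}=N$. The floor has a front row $F_0,\dots,F_k$, a back row $G_0,\dots,G_k$, and \emph{centers} $Z_1,\dots,Z_k$, with the following edges:
\begin{itemize}
\item Each row forms a path, and $F_j$ is joined to $G_j$ for every $j$.
\item $Z_j$ is joined to $F_{j-1},F_j,G_{j-1},G_j$.
\item $F_j$ is joined to $A_i$ for $s_j\le i\le s_{j+1}$, and $G_j$ to $B_i$ for $t_j\le i\le t_{j+1}$.
\item $F_0$ is joined to $L_i$ for $i\le\lambda$, and $G_0$ to $L_i$ for $i\ge\lambda$.
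\item $F_k$ is joined to $R_i$ for $i\le\rho$, and $G_k$ to $R_i$ for $i\ge\rho$.
\end{itemize}

Two of the floors have $k=0$, one with $(\lambda,\rho)=(1,0)$ and one with $(\lambda,\rho)=(1,1)$. Each remaining floor represents a clause, with variables $i_1<\dots<i_k$, as follows:
\[
\begin{array}{llll}
\text{positive clause:}\quad & s_j=i_j, & t_j=i_j-1,\quad & (\lambda,\rho)=(2,0);\\
\text{negative clause:} & s_j=i_j-1,\quad & t_j=i_j, & (\lambda,\rho)=(0,1).
\end{array}
\]

In a partition with this graph, we will write $a_i$ for the coordinate at which $A_{i-1}$ meets $A_i$, and $b_i$ for that at which $B_{i-1}$ meets $B_i$. Similarly, $\ell_i$ separates $L_{i-1}$ from $L_i$, and $r$ separates $R_0$ from $R_1$. Variable $i$ will be true when $a_i<b_i$. Each center is surrounded by a pinwheel of four boxes, which links a comparison along the first axis to a comparison along the second.

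\subsection{Layouts and satisfying assignments}

\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then the graph is the extended dual graph of a layout.
\end{lemma}

\begin{proof}
We describe the layout before scaling it to $C$. Let $X=10(N+1)$ and $\Omega=[0,X]\times[0,4]$. For $1\le i\le N$, put $(a_i,b_i)=(10i+1,10i-1)$ if $i$ is a false variable, and $(a_i,b_i)=(10i-1,10i+1)$ otherwise. Put $\ell_1=1$, $r=2$ and $\ell_2=3$.

Cut the strip $[-1,X+1]\times[-1,0]$ at the $a_i$, the strip $[-1,X+1]\times[4,5]$ at the $b_i$, the strip $[-1,0]\times[0,4]$ at $\ell_1$ and $\ell_2$, and the strip $[X,X+1]\times[0,4]$ at $r$. The pieces are the footprints of the pillars, which have full height. Above $\Omega$ we stack slabs and floors alternately, each slab having footprint $\Omega$.

For a clause floor, define
\[
(p_j,q_j)=
\begin{cases}
(a_{i_j}+\tfrac12,\;b_{i_j}-\tfrac12)&\text{if the clause is positive,}\\
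(a_{i_j}-\tfrac12,\;b_{i_j}+\tfrac12)&\text{if the clause is negative.}
\end{cases}
\]
In both cases $p_j<q_j$ if variable $i_j$ is true, and $p_j>q_j$ if it is false. Choose $h_0,\dots,h_k\in(0,4)$ with $h_{j-1}>h_j$ when $p_j<q_j$, and $h_{j-1}<h_j$ otherwise. We require $(h_0,h_k)=(3.5,1.5)$ for a positive clause and $(h_0,h_k)=(0.5,2.5)$ for a negative one. This is possible: a satisfied literal supplies one step in the required direction, and all other steps can be made very small. For the two floors with $k=0$, take $h_0=1.5$ and $h_0=2.5$ respectively.

With $p_0=q_0=0$ and $p_{k+1}=q_{k+1}=X$, use the footprints
\[
F_j=[p_j,p_{j+1}]\times[0,h_j],\qquad G_j=[q_j,q_{j+1}]\times[h_j,4].
\]
They leave uncovered, for each $j\ge1$, the rectangle that extends between $p_j$ and $q_j$ and between $h_{j-1}$ and $h_j$. This is the footprint of $Z_j$.

The adjacencies are exactly those listed. No four rectangles meet in the horizontal cross-section of a floor or slab, and each floor box meets each of its two slabs in a full facet. So the partition is a layout.
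\qed
\end{proof}

For the converse we do not even need the partition to be a layout.

\begin{lemma}\label{lem:sound}
If the graph is the extended dual graph of a box partition, then the formula is satisfiable.
\end{lemma}

\begin{proof}
We first locate the pillars and slabs. The pillars have full height. Those joined to front divide the front facet of $C$ into strips, and consecutive strips belong to adjacent boxes. They therefore appear in the order $A_0,\dots,A_N$ from left to right. The same reasoning applies on the other three vertical facets, so the numbers $a_i,b_i,\ell_i,r$ are defined.

Consider a slab and a pillar $A_i$ with $0<i<N$. The slab cannot touch $A_i$ from above, from below or from the front. If it touched from the right it would miss $A_{i-1}$, and if it touched from the left it would miss $A_{i+1}$. So it touches $A_i$ from behind. In the same way each slab touches the inward facet of every non-corner pillar. All slabs consequently have the same footprint $\Omega$. Only the pillars and $S_0$ touch the bottom of $C$, so the pillars fill everything outside the shaft above $\Omega$.

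A box of floor $m$ lies in this shaft and touches $S_{m-1}$ and $S_m$. Hence these slabs are consecutive in the shaft, and the box spans the space between them. No box of another floor can lie in that space. The footprints of the boxes of a floor therefore partition $\Omega$, and two of these boxes are adjacent exactly when their footprints share a segment.

Fix a floor. Each $F_j$ is adjacent to a non-corner pillar $A_i$, so it touches the front of $\Omega$. Likewise each $G_j$ touches the back. For $1\le j\le k$, the box $F_{j-1}$ is adjacent to $A_{s_j-1}$ and $A_{s_j}$, so its interval on the first axis has $a_{s_j}$ in its interior. Similarly the interval of $F_j$ has $a_{s_j+1}$ in its interior. These two boxes are adjacent and both touch the front of $\Omega$. Thus $F_{j-1}$ ends, and $F_j$ begins, at a common coordinate $p_j$. The same argument gives a coordinate $q_j$ between $G_{j-1}$ and $G_j$, with
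\begin{equation}\label{eq:pq}
a_{s_j}<p_j<a_{s_j+1},\qquad b_{t_j}<q_j<b_{t_j+1}.
\end{equation}

Let $h_j$ be the coordinate of the back of $F_j$. The center $Z_j$ has four vertical facets and only four neighbors other than slabs, so each of these facets is covered by a single neighbor. The neighbor in front cannot belong to the back row, and the neighbor behind cannot belong to the front row. This leaves two arrangements. In the first, $F_{j-1}$ is to the left of $Z_j$, $F_j$ is in front, $G_j$ is to the right and $G_{j-1}$ is behind. Then $p_j$ and $q_j$ are the left and right coordinates of $Z_j$, while $h_j$ is its front coordinate and $h_{j-1}$ is at least its back coordinate. The second arrangement is the mirror image. Hence
\begin{equation}\label{eq:pin}
(p_j<q_j\text{ and }h_{j-1}>h_j)\quad\text{or}\quad(p_j>q_j\text{ and }h_{j-1}<h_j).
\end{equation}

The box $F_0$ is adjacent to $L_0$, so it occupies the front left corner of $\Omega$. For $i=1,2$ it is then adjacent to $L_i$ exactly when $h_0>\ell_i$. In the same way $F_k$ is adjacent to $R_1$ exactly when $h_k>r$. The two floors with $k=0$ give $\ell_1<h_0\le r$ and $r<h_0\le\ell_2$ respectively, so that $\ell_1<r<\ell_2$.

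Make variable $i$ true if $a_i<b_i$ and false otherwise. On the floor of a positive clause, $h_0>\ell_2>r\ge h_k$, so $h_{j-1}>h_j$ for some $j$. By (\ref{eq:pq}) and (\ref{eq:pin}),
\[
a_{i_j}<p_j<q_j<b_{i_j},
\]
and variable $i_j$ is true. On the floor of a negative clause, $h_0\le\ell_1<r<h_k$, so $h_{j-1}<h_j$ for some $j$. Then $b_{i_j}<q_j<p_j<a_{i_j}$, and variable $i_j$ is false. Every clause is satisfied.
\qed
\end{proof}

\begin{theorem}\label{thm:hard}
For every $d\ge3$, it is NP-complete to decide whether a graph with named external vertices is the extended dual graph of a $d$-dimensional layout. The same holds for arbitrary box partitions.
\end{theorem}

\begin{proof}
Replacing coordinates by their ranks preserves the partition and all its contacts, up to scaling, and gives a certificate of polynomial size. So both problems are in NP. For $d=3$, hardness follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound}. For $d>3$, join every internal vertex to both external vertices of each additional axis. Every box must then span those axes, so the partitions with this graph are the products of the three-dimensional ones with a cube.
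\qed
\end{proof}

In Lemma~\ref{lem:complete}, the only orientations that depend on the truth assignment are those between a center and its four neighbors in the floor. This gives a sharp contrast with Theorem~\ref{thm:oriented} and with the planar algorithm of~\cite{EM}.

\begin{corollary}
Deciding the existence of an orientation-constrained three-dimensional layout is NP-complete, even when each edge is allowed at most two orientations, and the edges that are allowed two form vertex-disjoint stars with four leaves each after the other endpoints of these edges are regarded as distinct. More precisely, a choice is needed only at an independent set of degree-six vertices, on four edges of each.
\end{corollary}

\section{Conclusions and open problems}

We have shown that the volumes of a layout can be chosen freely in every dimension, and have characterized the layouts for which the choice never affects the adjacencies. We have also shown that, beyond the plane, the difficulty in constructing a layout from its dual graph lies entirely in choosing the orientations. In our reduction the pinwheels can be turned independently without any local inconsistency. The obstruction is a directed cycle in one of the graphs $D_j$, which may pass through several floors.

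Our graphs have vertices of large degree, and we do not know whether the problem stays hard when the degree is bounded. Their layouts are also not volume-universal in general, so the reduction says nothing about finding a volume-universal layout for a given graph. Nor does it address the planar question of~\cite{EM} on recognizing the dual graphs of sliceable layouts.

Finally, the algorithm of Theorem~\ref{thm:volume} is numerical. Given a layout that is not volume-universal and a rational volume assignment, can one decide exactly, in polynomial time, whether the unique realization with those volumes keeps all the adjacencies?

\end{document}
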